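# Correlations in superradiant emission from a cascaded quantum system, with error bounds through the burst

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inverted ensemble of $N$ atoms coupled to a unidirectional waveguide emits a superradiant burst. Its photon correlations have been predicted with truncations of unknown error, or in a limit that excludes saturation. We introduce stochastic equations for product states whose cost is linear in $N$. We prove that they reproduce equal-time photon correlators of every fixed order with relative error $O(N^{-1/2+\epsilon})$, from the first photon through the main burst. The bound is uniform in the coupling $0<\beta\le1$, holds while a freely decaying atom is still inverted, and extends to multi-time correlators during the burst. We then solve the equations for large $N$. The resulting closed form for $g^{(2)}$ is that of the Dicke model in a different time variable. Second-order coherence emerges above the sharp threshold $\beta N=\ln^2N/[16(1-\ln2)]$.

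## I. Introduction

In a cascaded quantum system, each emitter is driven only by those upstream of it. Such systems emit superradiant bursts [1,2], during which the light acquires second-order coherence [3]. They lack the permutation symmetry that makes the Dicke model tractable and underlies its rigorous large-$N$ solution [4].

Tebbenjohanns *et al.* [5] computed $g^{(2)}(t,t)$ at linear cost with a truncated Wigner approximation (TWA), and assessed its error by comparison with exact results for ten atoms. Eltohfa and Robicheaux then developed cumulant and weak-coupling expansions [6]. They also solved the limit $N\to\infty$ at fixed $\beta N$ [7], where the atoms never saturate and $g^{(2)}(t,t)=2$. Chen *et al.* [8] included depletion by assuming a spatially uniform inversion, which fails at large optical depth. Much earlier, semiclassical theories of superfluorescence described the burst as amplified Gaussian noise with a delay proportional to $\ln^2N$ [9–11]. To our knowledge, no error bound relative to the cascaded master equation is known in the saturated regime, which is where coherence emerges.

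Here we give a linear-cost method with such a bound. It modifies the product-state quantum state diffusion of Zhang, Malz, and Rabl [12] by using mixed states and a particular time-dependent noise strength. Comparing a Lindblad evolution with a mixture of simple states through Duhamel's formula follows Hernández, Ranard, and Riedel [13]. The main new step is to express the remainder through nearby product states, so that the error estimate can be iterated.

Section II fixes the model and Sec. III derives the stochastic equations. Section IV states the error bound, and Sec. V gives the correlators in closed form. The appendices contain the proofs. No numerical simulations are used.

## II. Waveguide QED: master equation

We use the model of Ref. [5] without drive, with initial state $|e\cdots e\rangle$ and time in units of the atomic lifetime. Let $\sigma_n=|g_n\rangle\langle e_n|$, $\hat S_n=\sum_{m<n}\sigma_m$, and $\hat S=\hat S_{N+1}$. Then

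$$
\dot\rho=\mathcal L\rho=\sum_n\mathcal D[\sigma_n]\rho+\beta\sum_n\big([\hat S_n\rho,\sigma_n^\dagger]+\text{h.c.}\big),\tag{1}
$$

where $\mathcal D[\sigma]\rho=\sigma\rho\sigma^\dagger-\frac12\{\sigma^\dagger\sigma,\rho\}$. This is a Lindblad equation with jump operators $\sqrt\beta\,\hat S$ and $\sqrt{1-\beta}\,\sigma_n$ [5].

The output field is $-i\sqrt\beta\,\hat S$. With $\mathcal J\rho=\hat S\rho\hat S^\dagger$, its correlators for $t_1\le\dots\le t_k$ are

$$
G^{(k)}(t_1,\dots,t_k)=\beta^k\,\mathrm{Tr}\big[\mathcal Je^{(t_k-t_{k-1})\mathcal L}\cdots e^{(t_2-t_1)\mathcal L}\mathcal J\rho(t_1)\big].\tag{2}
$$

We write $G^{(k)}(t)$ at equal times, $P=G^{(1)}$, and $g^{(2)}(t,t)=G^{(2)}(t)/P(t)^2$. We also define

$$
\bar z(t)=2e^{-t}-1,\qquad \tau(t)=\beta N\int_0^t\bar z\,dt',\qquad \Lambda(t)=\frac{e^{2\sqrt{\tau(t)}}}{\sqrt N}.\tag{3}
$$

These are the inversion of a free atom, the accumulated gain, and the typical tipping angle of the last atom before saturation. The burst occurs when $\Lambda$ is of order one. Throughout, $t\le\ln2$, so that $\bar z\ge0$.

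## III. Stochastic equations for product states

Consider a product state $\Pi=\bigotimes_n\rho_n$ with Bloch vectors $\mathbf r_n$. Let $s_n=\mathrm{Tr}\,\sigma\rho_n$, $p_n=\mathrm{Tr}\,\sigma^\dagger\sigma\rho_n$, $z_n=2p_n-1$, $S_n=\sum_{m<n}s_m$, and $S=S_{N+1}$. Define

$$
A_n=(\sigma-s_n)\rho_n,\qquad B_n=[\rho_n,\sigma^\dagger],\qquad M_n=\mathcal D[\sigma]\rho_n+\beta(S_nB_n+\text{h.c.}).
$$

Inserting $\sigma\rho_n=s_n\rho_n+A_n$ into Eq. (1) gives the exact identity

$$
\mathcal L\Pi=\sum_nM_n+\beta\sum_{n<m}(A_n\otimes B_m+\text{h.c.}),\tag{4}
$$

where the factors $\rho_l$ of all other atoms are understood.

We imitate the pair term with one complex Wiener process shared by all atoms, with $|dZ|^2=dt$ and $dZ^2=0$:

$$
d\rho_n=M_n\,dt+\sqrt{\beta\eta}\,(A_n\,dZ^*+A_n^\dagger\,dZ),\qquad \eta(t)=2-e^{t}.\tag{5}
$$

In components, starting from $s_n=0$ and $p_n=1$,

$$
\begin{aligned}
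ds_n&=\big(-\tfrac12s_n+\beta z_nS_n\big)dt+\sqrt{\beta\eta}\,\big[(p_n-|s_n|^2)\,dZ-s_n^2\,dZ^*\big],\\
dp_n&=\big(-p_n-2\beta\,\mathrm{Re}\,s_n^*S_n\big)dt-2\sqrt{\beta\eta}\;p_n\,\mathrm{Re}(s_n^*\,dZ).
\end{aligned}\tag{6}
$$

Each $\rho_n$ remains a density matrix. Indeed, Itô's rule gives for $w=\det\rho_n$

$$
dw=\big[(1-\beta\eta)p_n^2-(1-2\beta\eta|s_n|^2)w\big]dt-4\sqrt{\beta\eta}\,w\,\mathrm{Re}(s_n^*dZ).
$$

This equation is linear in $w$ with a nonnegative source, so $w\ge0$. In particular, trajectories cannot diverge.

By Itô's rule, the drift of $\Pi_t$ is $\mathcal L\Pi_t-R_t(\Pi_t)$, where

$$
R_t(\Pi)=\beta\sum_{n<m}(A_n\otimes D_m+\text{h.c.}),\qquad
D_m=(1-\eta)\rho_m(\sigma^\dagger-s_m^*)-(\sigma^\dagger-s_m^*)\rho_m.\tag{7}
$$

For a freely decaying atom, with Bloch vector $\bar{\mathbf r}=(0,0,\bar z)$, we have $D_m=(\bar z-\eta e^{-t})\sigma^\dagger=0$. This cancellation fixes our choice of $\eta$.

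Equal-time correlators are estimated by averaging $\beta^kf_k(\Pi_t)$, where

$$
f_k(\Pi)=\mathrm{Tr}\big[\hat S^{\dagger k}\hat S^k\Pi\big]=(k!)^2\,[x^ky^k]\prod_n(1+xs_n^*+ys_n+xy\,p_n).\tag{8}
$$

Here $[x^ky^k]$ extracts a coefficient. Multiplying the factors one at a time, as in the recursion of Ref. [5], takes $O(k^2N)$ operations. A time step of Eqs. (6) takes $O(N)$.

## IV. Accuracy of the approximation

Let $\mathbb E$ denote the average over trajectories. Our main result is proved in Apps. A–D.

**Result 1.** *For every $k\ge1$ and $\epsilon>0$ there are $\delta>0$ and $C$ such that the following holds for all $N$ and all $0<\beta\le1$. If $t\le\ln2$ and $\Lambda(t)\le N^\delta$, then*

$$
\big|G^{(k)}(t)-\beta^k\,\mathbb Ef_k(\Pi_t)\big|\le CN^{-1/2+\epsilon}\,\big[\beta N^2\Lambda(t)^2\big]^k.\tag{9}
$$

*If $t_1\le\dots\le t_k\le\ln2$ and $N^{-\delta}\le\Lambda(t_j)\le N^\delta$ for all $j$, then*

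$$
\Big|G^{(k)}(t_1,\dots,t_k)-\beta^k\,\mathbb E\prod_j|S(t_j)|^2\Big|\le CN^{-1/2+\epsilon}(\beta N^2)^k.\tag{10}
$$

In the range of Result 2 below, which includes the main burst, $G^{(k)}(t)$ equals $(\beta N^2\Lambda^2)^k$ up to powers of $\ln N$. There, Eq. (9) bounds the *relative* error, and $g^{(2)}(t,t)$ is obtained to accuracy $O(N^{-1/2+\epsilon})$. The state $\mathbb E\Pi_t$ is separable, so these equal-time statistics do not require entanglement between the atoms.

A leading-order calculation, not used in our proofs, shows how the method differs from the TWA of Ref. [5]. For $\beta\to0$ at fixed $\beta N$, the pair correlation $\langle\sigma_n^\dagger\sigma_m\rangle$ has the source term $\beta\bar ze^{-t}$ [7], which Eqs. (6) reproduce. In the TWA, the upstream dipole contributes $\beta\bar z|W_\sigma|^2$ and the collective noise contributes $\beta\bar z^2/2$. Free decay gives the Weyl symbol the modulus $|W_\sigma|^2=(3-\bar z^2)/4$, so the sum is $\beta\bar ze^{-t}(2-e^{-t})$. The extra factor $2-e^{-t}$ persists at arbitrarily weak coupling.

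## V. Higher-order correlators

With the modified Bessel functions $I_0$ and $I_1$, define

$$
P_0(t)=\beta Ne^{-t}\big[I_0^2(2\sqrt\tau)-I_1^2(2\sqrt\tau)\big],\qquad
\xi(t)=\frac{\tau P_0}{4\beta N^2\bar z^2}.\tag{11}
$$

The function $P_0$ is the known unsaturated flux [7,8]. The Bessel asymptotics show that $P_0$ is of order $\beta N^2\Lambda^2/(1+\tau)$, and that for large $\tau$

$$
\xi=\frac{e^{4\sqrt\tau-t}}{32\pi N\bar z^2}\,\big[1+O(\tau^{-1/2})\big].\tag{12}
$$

The next result is proved in App. E.

**Result 2.** *Fix $k$, $T<\ln2$, and $\xi_{\max}>1$. Uniformly in $0<\beta\le1$ and in $t\le T$ with $\xi(t)\le\xi_{\max}$, the solution of Eq. (1) obeys*

$$
G^{(k)}(t)=\Big[1+O\big(1/\sqrt{\ln N}\big)\Big]\int_0^\infty dx\,e^{-x}\left[\frac{P_0(t)\,x}{(1+\xi(t)x)^2}\right]^k.\tag{13}
$$

*The same holds for $G^{(k)}(t_1,\dots,t_k)$, with the power replaced by a product over the $t_j$, if all $t_j\le T$ and $1/\xi_{\max}\le\xi(t_j)\le\xi_{\max}$.*

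The proof also gives $\mathbb Ef_k^2\le C(\mathbb Ef_k)^2$ in this range. The number of trajectories needed for a given relative statistical error therefore does not grow with $N$.

Let $\nu=1/\xi$ and $E=\int_0^\infty e^{-\nu y}(1+y)^{-1}dy$. Integrating Eq. (13) by parts gives

$$
g^{(2)}(t,t)\longrightarrow\frac{2+5\nu+\nu^2-\nu(6+6\nu+\nu^2)E}{6\nu\,[(1+\nu)E-1]^2}.\tag{14}
$$

This function starts as $2-8\xi$ and is about $1.11$ at $\xi=1$. At fixed $\beta N$ we have $\xi\to0$, which recovers the flux and the value $g^{(2)}=2$ of Ref. [7] on our time interval. Three consequences go beyond that limit.

First, the average in Eq. (13) is the one that describes the Dicke model, with $\xi=e^{Nt}/N$ [4,11,14]. The two models thus have the same limiting normalized correlators as functions of $\xi$. This gives a precise form to the similarity noted in Ref. [3].

Second, the largest available gain is $\tau(\ln2)=\beta N(1-\ln2)$, while saturation requires $\tau\simeq\ln^2N/16$. This defines the threshold

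$$
(\beta N)_c=\frac{\ln^2N}{16(1-\ln2)}.\tag{15}
$$

If $\beta N\le(1-\epsilon)(\beta N)_c$, then $g^{(2)}(t,t)\to2$ uniformly on every $[0,T]$ with $T<\ln2$. If $\beta N\ge(1+\epsilon)(\beta N)_c$, then for large $N$, $\xi$ passes every fixed positive value before some $T<\ln2$, and $g^{(2)}$ follows Eq. (14).

Third, at fixed $\xi>0$,

$$
P\simeq\frac{64\,\beta N^2\bar z^2}{\ln^2N}\;\nu\,[(1+\nu)E-1].
$$

Even for $\beta=1$, the main burst falls short of Dicke's $N^2$ law by a factor of order $\ln^2N$. This scaling was anticipated semiclassically [9,11]. Here it follows from the master equation, with its prefactor.

## VI. Conclusions

We have given a linear-cost stochastic method for cascaded superradiance and proved that its error vanishes as $N^{-1/2+\epsilon}$ through the burst, at any coupling strength. Its large-$N$ solution yields the photon correlators of all orders and the threshold for second-order coherence.

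The results assume homogeneous coupling and full initial inversion, and do not cover $t>\ln2$. They concern the continuous-time equations, so a time-step error must be controlled separately. We have not optimized the constants, and the bounds do not certify a particular accuracy at $N\approx10^3$. Because our bound for the closed form decreases only logarithmically, Eqs. (6) are the appropriate tool at such sizes.

## Appendix A: Stability of the trajectories

We put $L=\ln N$ and take $N$ large, since bounded $N$ only affects the constants. The symbol $\lesssim$ hides constants independent of $N$, $\beta$, and the times. *Negligible* means $O(N^{-K})$ for every $K$. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ for any fixed even $q$.

In both results $\tau\le L^2/4$. The mean of $\bar z$ on $[0,t]$ exceeds $1/3$, and $\eta\le2\bar z$. Hence

$$
\beta Nt\le3\tau\le L^2,\qquad \int_0^t\beta\eta\,dt'\le L^2/N.
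$$

**Two integral inequalities.** If $(y^2)'\le2ay+b$ with $a,b\ge0$, comparison of differential inequalities gives

$$
y(t)\le y(t_0)+\Big(\int_{t_0}^tb\Big)^{1/2}+\int_{t_0}^ta.\tag{A1}
$$

Next let $\kappa>0$, $\gamma(t)\ge0$, $g(t)=(\beta N/\kappa)\int_{t_0}^t\gamma$, and $\psi_n=e^{\kappa n/N+g}$. Then

$$
y_n\le K\psi_n+\beta\int_{t_0}^t\gamma\sum_{m<n}y_m\quad\Longrightarrow\quad y_n\le K(1+g)\psi_n.\tag{A2}
$$

To see this, use $\sum_{m<n}e^{\kappa m/N}\le(N/\kappa)e^{\kappa n/N}$. The quantity $Y=\max_ne^{-\kappa n/N}y_n$ then obeys $Y\le Ke^g+\int Y\,dg$, and Grönwall's inequality applies.

For constant $\gamma\le4$ on an interval of length $\Delta t$, choose $\kappa=\max\{1,\sqrt{\gamma\beta N\Delta t}\}$. This gives

$$
y_n\le K+\beta\gamma\int\sum_{m<n}y_m\quad\Longrightarrow\quad y_n\lesssim KL\,e^{2\sqrt{\gamma\beta N\Delta t}}.\tag{A3}
$$

**Comparison of trajectories.** The drift of $\mathbf r_n$ consists of contracting damping and a rotation $\boldsymbol\Omega_n\times\mathbf r_n$. The vector $\boldsymbol\Omega_n$ is real-linear in $S_n$ and has length $2\beta|S_n|$.

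Let $\mathbf r$ solve Eq. (5). Let the adapted process $\mathbf r'$ solve the noise-free equation up to a residual $\mathbf e_n$, and put $\boldsymbol\Delta_n=\mathbf r_n-\mathbf r_n'$. The rotations differ by

$$
\boldsymbol\Omega_n\times\boldsymbol\Delta_n+(\boldsymbol\Omega_n-\boldsymbol\Omega_n')\times\mathbf r_n'.
$$

The first term is orthogonal to $\boldsymbol\Delta_n$. The second has length at most $\beta|\mathbf r_n'|\sum_{m<n}|\boldsymbol\Delta_m|$. Itô's rule for $|\boldsymbol\Delta_n|^q$, Hölder's inequality, and Eq. (A1) yield

$$
\|\boldsymbol\Delta_n(t)\|_q\le\|\boldsymbol\Delta_n(t_0)\|_q+\frac{CL}{\sqrt N}+\int_{t_0}^t\Big(\|\mathbf e_n\|_q+\beta\sum_{m<n}\big\||\mathbf r_n'|\,\boldsymbol\Delta_m\big\|_q\Big).\tag{A4}
$$

If $\mathbf r'$ instead solves Eq. (5) with the same noise, the terms $CL/\sqrt N$ and $\mathbf e_n$ are absent. The noise coefficients are Lipschitz, so they add only $C\|\boldsymbol\Delta_n\|_q^2$ to the derivative of $\|\boldsymbol\Delta_n\|_q^2$. This is removed by a bounded integrating factor.

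Now fix a time $t_*$, and put $\Lambda_*=\Lambda(t_*)$ and $\kappa=\max\{1,\sqrt{\tau(t_*)}\}$. For $t\le t_*$ define

$$
\varphi_n(t)=N^{-1/2}e^{\kappa n/N+\tau(t)/\kappa},\qquad N^{-1/2}\le\varphi_n\le e\Lambda_*.
$$

Let $\theta_n=|\mathbf r_n-\bar{\mathbf r}|$. The free solution $\bar{\mathbf r}$ has zero residual and length $\bar z$. Equations (A4) and (A2) with $\gamma=\bar z$ give

$$
\theta_n(t_0)\le K\varphi_n(t_0)\ \text{ for all }n\quad\Longrightarrow\quad\|\theta_n(t)\|_q\lesssim L(K+L)\,\varphi_n(t).\tag{A5}
$$

**The estimator.** Suppose that all $|s_n|\le\theta$, where $\theta\ge N^{-1/2}$. Equation (8) contains $O(N^{2k-i})$ monomials with $i$ factors $p_n$, each of size at most $\theta^{2k-2i}$. Fixing one index, or making two indices coincide, reduces this count by a factor $N$. Hence

$$
|\nabla_{\mathbf r_n}f_k|\lesssim(N\theta)^{2k-1},\qquad
f_k=\sum_{i=0}^k\binom ki^2i!\,\Big(\sum_np_n\Big)^i|S|^{2k-2i}+O\Big(\frac{(N\theta)^{2k}}N\Big).\tag{A6}
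$$

## Appendix B: From the remainder to product states

Suppose that all $\theta_n\le N^{-\delta/2}$, with $0<\delta<1/2$. We show that for every $K$, in trace norm,

$$
R_t(\Pi)=\beta N^{1-\delta/16}\sum_ic_i(\Pi_i'-\Pi_i'')+O(N^{-K}),\qquad\sum_i|c_i|\lesssim L.\tag{B1}
$$

Here $\Pi_i'$ and $\Pi_i''$ are product density matrices whose Bloch vectors satisfy

$$
|\mathbf r_n''-\mathbf r_n|\lesssim N^{-1/2},\qquad|\mathbf r_n'-\mathbf r_n''|\lesssim N^{-1/2+\delta/8}\,\theta_n.\tag{B2}
$$

**Factorization.** We first pass to Hermitian factors:

$$
A_n\otimes D_m+\text{h.c.}=\tfrac12\sum_{c\in\{1,i\}}(cA_n+\text{h.c.})\otimes(c^*D_m+\text{h.c.}).
$$

Write the atom indices in binary and fix a digit position. Assign an independent random sign to each string of higher digits. Let $a_n$ be that sign if $n$ has digit 0 at the chosen position, and zero otherwise. Define $b_n$ likewise for digit 1.

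The average of $a_nb_m$ is one if $n<m$ and their leading differing digit is at this position, and zero otherwise. Thus $R_t/\beta$ is a combination, of total weight $O(L)$, of terms

$$
\sum_{n,m}a_n(cA_n+\text{h.c.})\otimes b_m(c^*D_m+\text{h.c.}),\tag{B3}
$$

where $a$ and $b$ have disjoint supports.

**Curves of states.** Each factor $H$ in Eq. (B3) can be written as $H=X\rho+\rho X^\dagger$ with $\mathrm{Tr}X\rho=0$. Put $v=\mathrm{Tr}X\rho X^\dagger$. For the first factor, take $X=a_nc(\sigma-s_n)$, so that $v\le1$.

For the second factor, $\|H\|\lesssim\theta_m$, because $D_m$ vanishes at $\bar{\mathbf r}$. Work in the eigenbasis of $\rho_m$, with eigenvalues $\lambda_1,\lambda_2$. Equation (7) gives $|H_{ii}|\lesssim\lambda_i$. Take $X_{ij}=H_{ij}/(\lambda_i+\lambda_j)$, with $0/0=0$. Then

$$
v=|H_{12}|^2+\sum_i\frac{H_{ii}^2}{4\lambda_i}\lesssim\theta_m.
$$

In both cases define

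$$
\rho(x)=\frac{(1+xX)\rho(1+xX^\dagger)}{1+x^2v}.
$$

For real $x$ this is a density matrix, with $\rho'(0)=H$ and $\|\rho(x)-\rho\|\le|x|\|H\|+2x^2v$. For complex $x$ with $|x|^2v<1$ it is holomorphic. By the Cauchy–Schwarz inequality, its trace norm is then at most $(1+|x|^2v)/(1-|x|^2v)$.

Displace the atoms in the support of $a$ by $x$, and those in the support of $b$ by $y$. The resulting product $\Pi(x,y)$ has trace norm $O(1)$ for complex $|x|\le N^{-1/2}$ and $|y|\le N^{-1/2+\delta/4}$. Expression (B3) equals $\partial_x\partial_y\Pi(0,0)$.

**Finite differences.** Choose weights $\omega_0,\dots,\omega_M$ with $\sum_i\omega_i\,i^l=\delta_{l1}$ for $0\le l\le M$. Set $h=N^{-1/2-\delta/16}$ and $h'=N^{-1/2+\delta/8}$. Cauchy's bounds on the Taylor coefficients give

$$
\partial_x\partial_y\Pi(0,0)=\frac1{hh'}\sum_{i,j}\omega_i\omega_j\big[\Pi(ih,jh')-\Pi(ih,0)\big]+O(N^{1-M\delta/16}).
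$$

The subtracted terms sum to zero because $\sum_j\omega_j=0$. Taking $M$ large but fixed proves Eqs. (B1) and (B2).

## Appendix C: Dynamics over a short interval

Start Eqs. (1) and (5) from the same arbitrary product state $\Pi$ at time $t_*$. For ordered times $t_j\in[t_*,t_*+\Delta t]$, we show that

$$
\Big|\beta^{-k}G^{(k)}_\Pi(t_1,\dots,t_k)-\mathbb E\prod_j|S(t_j)|^2\Big|\lesssim N^{2k-1/2}L^3e^{4\sqrt{\beta N\Delta t}}.\tag{C1}
$$

This is a mean-field estimate of Grönwall type (compare Ref. [15]). The cascaded structure produces the square root in the exponent.

Let a superscript 0 denote the noise-free trajectory starting from $\Pi$. Put $\delta\hat S_n=\hat S_n-S_n^0$ and $y_n=\langle\delta\hat S_n^\dagger\delta\hat S_n\rangle^{1/2}$. Since $\|[\hat S_n,\hat S_n^\dagger]\|\le N$, we also have $\langle\delta\hat S_n\delta\hat S_n^\dagger\rangle^{1/2}\le y_n+\sqrt N$.

Fix $n$ and $t$. Evolve $X_m(t)=\sigma_m$ backward with the adjoint single-atom Lindblad equation driven by $S_m^0$. Then $\|X_m(t')\|\le1$ and $\mathrm{Tr}[X_m(t_*)\Pi]=s_m^0(t)$.

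Define $b(t')=\sum_{m<n}[X_m(t')-s_m^0(t)]$. At time $t_*$ its terms are independent and centered, so $\langle b^\dagger b\rangle\le N$. At time $t$ it equals $\delta\hat S_n$. Equation (1) gives

$$
(\partial_{t'}+\mathcal L^\dagger)b=\beta\sum_{m<n}\big([\sigma_m^\dagger,X_m]\,\delta\hat S_m+[X_m,\sigma_m]\,\delta\hat S_m^\dagger\big).
$$

For a Lindbladian with jump operators $J_l$,

$$
\mathcal L^\dagger(b^\dagger b)-(\mathcal L^\dagger b^\dagger)b-b^\dagger\mathcal L^\dagger b=\sum_l[J_l,b]^\dagger[J_l,b].
$$

Here the right-hand side has norm at most $4\beta N^2+4N$. Applying Eq. (A1) to $\langle b^\dagger b\rangle^{1/2}$ gives

$$
y_n(t)\le C\sqrt N L^2+4\beta\int_{t_*}^t\sum_{m<n}y_m.
$$

By Eq. (A3), $y_{N+1}\lesssim\sqrt NL^3e^{4\sqrt{\beta N\Delta t}}$. Equations (A4) and (A3) give the same bound for $\|S-S^0\|_2$.

Finally, purify $\Pi$ and dilate the channels between consecutive times to unitaries. Then $\beta^{-k}G_\Pi^{(k)}=\|\hat S(t_k)\cdots\hat S(t_1)\Psi\|^2$, where $\Psi$ is a unit vector and $\|\hat S(t_j)\|\le N$. Replace the factors by the numbers $S^0(t_j)$, starting from the right. Each replacement changes the vector by at most $N^{k-1}y_{N+1}(t_j)$. The same replacements in the stochastic product prove Eq. (C1).

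## Appendix D: Proof of the error bound

**Splitting the time interval.** The *early case* is Eq. (9) with $\Lambda(t)\le N^{-\delta}$. There we set $t_*=t$.

The *late case* is Eq. (10). There we put $t=t_k$, define $t_*\le t_1$ by $\Lambda_*=N^{-\delta}$, and set $\Delta t=t-t_*$. In both cases we bound the error, divided by $\beta^k$, by a constant times

$$
\mathcal E=N^{-1/2+\epsilon}(N\Lambda_*)^{2k}\ge1.
$$

For small $\delta$ this also covers Eq. (9) at late times, because $f_k=|S|^{2k}+O(N^{2k-1})$.

In the late case, $\tau(t)-\tau(t_*)\le\delta L^2/2$. Also $\bar z(t')\ge\ln2-t'\ge(1-t'/t)\ln2$, which gives $\tau(t)-\tau(t_*)\ge\beta N(\Delta t)^2\ln2/(2t)$. Therefore

$$
(\beta N\Delta t)^2\le2\delta L^4,\qquad e^{4\sqrt{\beta N\Delta t}}\le N^{5\delta^{1/4}}.\tag{D1}
$$

We take $\delta$ sufficiently small in terms of $k$ and $\epsilon$.

**Duhamel's formula.** For a product state $\Pi$ at time $t_0\le t_*$, let $F_{t_0}(\Pi)$ be the exact correlator divided by $\beta^k$. Let $U_{t_0}(\Pi)$ be its stochastic counterpart. We have $F_{t_0}(\Pi)=\mathrm{Tr}[O_{t_0}\Pi]$, where $\partial_{t_0}O_{t_0}=-\mathcal L^\dagger O_{t_0}$ and $\|O_{t_0}\|\le N^{2k}$. Itô's rule and the Markov property give

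$$
(F_{t_0}-U_{t_0})(\Pi)=\mathbb E\,(F_{t_*}-U_{t_*})(\Pi_{t_*})+\int_{t_0}^{t_*}dt'\,\mathbb E\,\mathrm{Tr}\big[O_{t'}R_{t'}(\Pi_{t'})\big].\tag{D2}
$$

The first term vanishes in the early case. In the late case it is $O(\mathcal E)$ by Eqs. (C1) and (D1).

Let $J=\lceil40k/\delta\rceil$. A product state has *level* $j$ at a given time if $\theta_n\le N^{j\delta/(8J)}\varphi_n$ for all $n$. States of level at most $2J+1$ satisfy

$$
\theta_n\le N^{\delta/2}\Lambda_*\le N^{-\delta/2}.
$$

By Eq. (A5) and Markov's inequality with large $q$, a trajectory starting at level $j$ has level $j+1$ at any given later time up to $t_*$, except with negligible probability. Exceptional events contribute negligibly below, since all quantities are bounded by powers of $N$.

**Sensitivity of the stochastic prediction.** Apply Eq. (B1) at time $t'$ to a state of level $j+1\le2J-1$. By Eq. (B2), each pair $\Pi',\Pi''$ has level $j+2$ and satisfies $|\mathbf r_n'-\mathbf r_n''|\le\mu\varphi_n$, where $\mu=N^{-1/2+\delta/2}$.

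Evolve both states with the same noise. At each time up to $t_*$, we have $|\mathbf r_n'|\le\bar z+N^{-\delta/2}$ except with negligible probability. Use the same-noise version of Eq. (A4), and Eq. (A2) with $\gamma=\bar z+N^{-\delta/2}$. The addition to $\bar z$ changes $g$ by at most $L^2N^{-\delta/2}$, so

$$
\|\mathbf r_n'(t_*)-\mathbf r_n''(t_*)\|_2\lesssim L\mu\Lambda_*.
$$

In the early case, Eq. (A6) with $\theta=N^{\delta/2}\Lambda_*$ gives

$$
|U_{t'}(\Pi')-U_{t'}(\Pi'')|\lesssim L\mu N^{k\delta}(N\Lambda_*)^{2k}.
$$

In the late case, we continue past $t_*$ using Eq. (A3) with $\gamma=1$. This bounds the same difference by $CL^2\mu N^{2k}e^{2\sqrt{\beta N\Delta t}}$. For small $\delta$, both bounds are $O(\mathcal E)$.

**Iteration.** Let $E_j$ be the supremum of $|F_{t_0}-U_{t_0}|$ over all $t_0\le t_*$ and all states of level $j$. The preceding step shows that

$$
|F_{t'}(\Pi')-F_{t'}(\Pi'')|\lesssim\mathcal E+E_{j+2}.
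$$

Inserting Eq. (B1) into Eq. (D2) and using $\beta Nt\le L^2$, we obtain

$$
E_j\lesssim\mathcal E+L^3N^{-\delta/16}(\mathcal E+E_{j+2}),\qquad j\le2J-2.
$$

Trivially $E_{2J}\le2N^{2k}$. After $J$ iterations,

$$
E_0\lesssim\mathcal E+L^{3J}N^{2k-J\delta/16}\lesssim\mathcal E.
$$

The fully inverted state has level 0 at time 0, which proves Result 1.

## Appendix E: Solution for large atom number

The assumptions of Result 2 imply $\Lambda\lesssim1$, and $\bar z$ is bounded away from zero. Since $P_0\gtrsim\beta N^2\Lambda^2/L^2$, Result 1 reduces the claim to the corresponding statement for Eqs. (6).

By Eq. (A5), we may use Eq. (A6) with $\theta=N^{1/(4k)}\Lambda$, outside an event of negligible probability. Its remainder then has relative size $O(L^{2k}N^{-1/2})$.

### 1. Linear stage: $\Lambda(t)\le L^{-7}$

Take $t_*=t$, and define $\ell_n$ by $\ell_n(0)=0$ and

$$
d\ell_n=\Big(-\tfrac12\ell_n+\beta\bar z\sum_{m<n}\ell_m\Big)dt+\sqrt{\beta\eta}\,e^{-t}dZ.
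$$

Equation (A5) gives $\|s_n\|_q\lesssim L^2\varphi_n$. The equation for $p_n$ and Eq. (A1) then give $\|z_n-\bar z\|_q\lesssim L^6\varphi_n^2$.

The difference $s_n-\ell_n$ obeys the linear drift equation with the extra source $\beta(z_n-\bar z)S_n$. Its noise has size $\sqrt{\beta\eta}\,O(|z_n-\bar z|+|s_n|^2)$. In Eq. (A1), these terms contribute $O(L^{10}\varphi_n^3)$. Using Eq. (A2), we find

$$
\|s_n-\ell_n\|_q\lesssim L^{11}\Lambda^2\varphi_n\le L^{-3}\varphi_n,\qquad\|z_n-\bar z\|_q\lesssim L^{-1}\varphi_n.\tag{E1}
$$

Because $\beta\eta e^{-t}dt=d\tau/N$, the linear equation has the solution

$$
\ell_n=\frac{e^{-t/2}}{\sqrt N}\int_0^\tau Q_n(\tau-\tau')\,d\tilde Z(\tau'),\qquad Q_n(v)=\sum_j\binom{n-1}j\frac{(v/N)^j}{j!},
$$

where $\tilde Z$ is a standard complex Wiener process. From $0\le n^j-j!\binom{n-1}j\le j^2n^{j-1}$ we get

$$
Q_n(v)=I_0\big(2\sqrt{nv/N}\big)\,[1+O(L^2/N)].
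$$

To the same relative accuracy, $\sum_nQ_n(v)=NI_1(2\sqrt v)/\sqrt v$. Thus $\sum_n\ell_n$ is a circular Gaussian variable whose variance is, to this accuracy,

$$
V=Ne^{-t}\int_0^\tau\frac{I_1^2(2\sqrt v)}v\,dv=\frac{P_0}\beta-Ne^{-t}.
$$

Its moments are $\mathbb E|\sum_n\ell_n|^{2j}=j!V^j$. Equations (A6) and (E1) now give $\beta^k\mathbb Ef_k=k!P_0^k[1+O(1/L)]$. Since $\xi\lesssim\Lambda^2$, this proves Eq. (13) in the linear stage.

### 2. Saturation: $\Lambda(t)>L^{-7}$

Define $t_*$ by $\Lambda_*=L^{-7}$, so that $\kappa=\sqrt{\tau(t_*)}\sim L/4$. Introduce

$$
\zeta_n=\kappa(1-n/N),\qquad u=\frac{\tau(t)-\kappa^2}{\kappa}\le7\ln L+O(1).
$$

Then $\varphi_n(t_*)=\Lambda_*e^{-\zeta_n}$ and $\Lambda(t)=\Lambda_*e^u[1+O(u^2/\kappa)]$.

**A single amplified mode.** For $0\le\zeta,v\le\kappa$,

$$
I_0\big(2\sqrt{(\kappa-\zeta)(\kappa-v)}\big)=\frac{e^{2\kappa-\zeta-v}}{\sqrt{4\pi\kappa}}\Big[1+O\Big(\frac{(1+\zeta+v)^2}\kappa\Big)\Big].
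$$

For $\zeta,v\le\kappa/2$, this follows from $I_0(x)=e^x(2\pi x)^{-1/2}[1+O(1/x)]$. Otherwise the error term is of order $\kappa$, and $I_0(x)\le e^x$ suffices. Inserting this kernel and using Eq. (E1) gives

$$
\big\|s_n(t_*)-c\,\alpha\,e^{-\zeta_n}\big\|_q\lesssim\frac{\Lambda_*}\kappa(1+\zeta_n)^2e^{-\zeta_n},\qquad c=\frac{\Lambda_*e^{-t_*/2}}{\sqrt{8\pi}}.\tag{E2}
$$

Here $\alpha=\sqrt{2/\kappa}\int_0^{\kappa^2}e^{-\tau'/\kappa}d\tilde Z$ is circular Gaussian with variance $1-e^{-2\kappa}$. It is determined by the noise before $t_*$.

**Comparison pulse.** Let $\vartheta(w)=4\arctan e^w$, the pulse profile known from self-induced transparency [16]. It satisfies $\vartheta'=2\,\mathrm{sech}\,w$ and $\vartheta''=\sin\vartheta$. For times after $t_*$, define

$$
s_n'=\frac{\bar z}2\frac\alpha{|\alpha|}\sin\vartheta(w_n),\qquad z_n'=\bar z\cos\vartheta(w_n),\qquad e^{w_n}=\frac{c|\alpha|}{2\bar z(t_*)}e^{u-\zeta_n}.
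$$

Then $|\mathbf r_n'|=\bar z$ exactly. Comparing a sum with its integral gives

$$
\sum_{m<n}\sin\vartheta(w_m)=\frac N\kappa\vartheta'(w_n)+O\Big(e^{w_n}+\frac N\kappa e^{w_N-\kappa}\Big).\tag{E3}
$$

The field rotates atom $n$ at $\beta\bar z$ times this sum, while $\dot w_n=\beta N\bar z/\kappa$. The leading term therefore matches the motion of the pulse. Damping and the time dependence of $\bar z$ leave a further residual $O(e^{w_n})$. Altogether,

$$
|\mathbf e_n|\lesssim e^{w_n}+(\beta N/\kappa)\,e^{w_N-\kappa}.
$$

Moreover $\beta N(t-t_*)\lesssim\kappa u$ and $\beta N\ge\kappa^2$, so $t-t_*\lesssim u/\kappa$.

Now apply Eq. (A4). The initial mismatch, controlled by Eqs. (E1) and (E2), the integrated residual, and the noise term $L/\sqrt N=L\Lambda_*e^{-2\kappa}$ are all

$$
\lesssim\Lambda_*\kappa^{-1}(1+u)\,e^{u-28\zeta_n/29}.
$$

Equation (A2), with $\gamma=\bar z$ and with $28\kappa/29$ in place of $\kappa$, yields

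$$
\|\mathbf r_n-\mathbf r_n'\|_q\lesssim\frac{\Lambda_*(1+u)^2}\kappa e^{29u/28-28\zeta_n/29}\lesssim\frac{\Lambda(t)}{\sqrt L}\,e^{-28\zeta_n/29}.
$$

The last step uses $e^{u/28}\lesssim L^{1/4}$. Summing over $n$ and using Eq. (E3), we arrive at

$$
\Big\||S(t)|-\frac{N\bar z}\kappa\,\mathrm{sech}\,w_N\Big\|_q\lesssim\frac{N\Lambda(t)}{\kappa\sqrt L}.\tag{E4}
$$

**Correlators.** By Eq. (12), $e^{2w_N}=\xi|\alpha|^2[1+O(L^{-1/2})]$. Hence, to the same relative accuracy,

$$
\beta\frac{N^2\bar z^2}{\kappa^2}\,\mathrm{sech}^2w_N=\frac{P_0\,|\alpha|^2}{(1+\xi|\alpha|^2)^2}.
$$

For bounded $\xi$, the $k$th moment of this expression is of order $(\beta N^2\Lambda^2/\kappa^2)^k$. By Hölder's inequality, Eq. (E4) therefore contributes a relative error $O(L^{-1/2})$. The terms with $i\ge1$ in Eq. (A6) are smaller by a power of $N$.

Averaging over the exponential variable $|\alpha|^2$ proves Eq. (13). The same $\alpha$ serves at all times after $t_*$, which proves the multi-time statement. All estimates hold for every fixed $q$, so they also give $\mathbb Ef_k^2\lesssim(\mathbb Ef_k)^2$.
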